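\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Res}{\mathop{\mathrm{Res}}\limits}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tom}{\tilde\omega}
\newcommand{\dlog}{d\log}

\title{\bf Topological recursion for weighted Hurwitz numbers\\
from a residue identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

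\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Alexandrov, Chapuy, Eynard and Harnad
that weighted double Hurwitz numbers with polynomial weights obey the
topological recursion. The Laurent coefficients of the current and of its square
are written as residues at the origin of the spectral curve. For the positive
coefficients, the same residues vanish at every other finite point, because the
content products are polynomials. This fact locates the poles of the correlators
and gives both loop equations. The only results quoted are the expansion of the
hypergeometric $\tau$-function in Hurwitz numbers and the action of the standard
vertex operator on Schur functions.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

A Hurwitz number counts the branched coverings of the Riemann sphere that have
prescribed ramification. In a \emph{weighted double} Hurwitz number only the
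profiles over $0$ and $\infty$ are prescribed. The remaining ramification is
summed over, with weights read off from a single function $G$. Extending
Okounkov's result for simple ramification \cite{Ok}, Guay-Paquet and Harnad
\cite{GH} showed that these numbers are the coefficients of a 2D Toda
$\tau$-function of hypergeometric type \cite{OS}.

The topological recursion of Eynard and Orantin \cite{EO} builds a family of
multidifferentials from a plane curve, by induction on the Euler characteristic.
That it computes simple Hurwitz numbers was conjectured in \cite{BM} and
established in \cite{BEMS,EMS}. Alexandrov, Chapuy, Eynard and Harnad
\cite{ACEH} proved the corresponding theorem for weighted double Hurwitz numbers
with polynomial weights. Their argument passes through a Christoffel--Darboux
formula for the fermionic kernel, a finite differential system, and its WKB
analysis.

Later proofs cover wider classes of weights. Bychkov, Dunin-Barkowski, Kazarian
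and Shadrin \cite{BDKS1,BDKS2} express all the $n$-point functions as sums over
graphs, obtain the loop equations from such formulae, and then remove the
unwanted poles by a separate local analysis. A variant that transforms one
variable at a time appears in \cite{BDKS3}. Together with Alexandrov, they gave
in \cite{ABDKS2} a more conceptual proof, which rests on the $x$--$y$ duality
theorem \cite{ABDKS1} and its logarithmic extension. For single Hurwitz numbers
there is also a proof through $\cW$-algebra constraints \cite{CDO}.

The proof given here needs no fermionic kernel, sum over graphs or duality
theorem. It works with functions of one variable, the coordinate $z$ of the
spectral curve $x=X(z)$, and has four steps.
\begin{itemize}
\item[1.] A vertex operator acting on the first set of flow variables is
exchanged for the same operator acting on the second. The price is a product
$G_k$ of $k$ values of $G$.
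\item[2.] The $k$-th Laurent coefficient of the current, or of its square,
becomes the residue at $z=0$ of an explicit form. Integration by parts gives one
rational form $\Omega$ such that, for every $k\neq0$, this explicit form equals
$X^{-k}\Omega$ up to an exact form.
\item[3.] For $k\geq1$ the explicit form is a Laurent polynomial, so
$X^{-k}\Omega$ has no residue at any point of $\C^*$. At an unramified point
this excludes poles. At a simple ramification point it is the loop equation.
\item[4.] Cauchy's formula turns the loop equations into the recursion.
\end{itemize}

\begin{remark}\label{rem:credit}
The closest earlier work is \cite{BDKS1,BDKS2,BDKS3}, and steps 1 and 2 are
adapted from it. The exchange of vertex operators, the polynomial dependence on
$k$, the replacement of $k$ by $X\,d/dX$, and the use of the next Taylor
coefficient of the vertex operator for the quadratic loop equation are all found
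there; \cite{BDKS1} traces several of its ideas to earlier work of Kazarian.
Step 4 is standard \cite{EO,BEO,BS}. The contribution of this paper is step 3
and the shortening that it allows. In \cite[Section 4]{BDKS2} and
\cite[Section 5]{BDKS3} the unwanted poles are cancelled by studying the Laurent
coefficients of $G_k/G^k$ at the zeros of $G$, as polynomials in $k$. Here these
coefficients are never examined.
\end{remark}

\subsection{Main result}

Let $\tilde W_{g,n}(x_1,\dots,x_n)$ be the generating series of connected
weighted double Hurwitz numbers of genus $g$ whose first profile has $n$ parts.
The parts of the second profile are weighted by the coefficients of a polynomial
$S$, and $\gamma$ records the degree. The definitions are recalled in
Section~\ref{sec:def}, and the following statement is made precise in
Theorem~\ref{thm:main}.

\begin{theorem}[\cite{ACEH}, Theorems 1.1 and 10.1]
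Let $G$ and $S$ be polynomials such that
\begin{equation}\label{eq:phi}
\phi(z):=G(S(z))-zS'(z)G'(S(z))
\end{equation}
has simple zeros. Then the $\tilde W_{g,n}$ satisfy the topological recursion on
the curve $xy=S(\gamma xG(xy))$, parametrized by
\begin{equation}\label{eq:curve}
x=X(z):=\frac{z}{\gamma G(S(z))},\qquad y=Y(z):=\frac{S(z)}{X(z)}.
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis allows a zero of $\phi$ to be a double pole of $X$. This happens
at $z=-1$ for $G(y)=(1+y)^2$ and $S(z)=z$. Such points are included in the
theorem of \cite{ACEH}, and they are included here.
\end{remark}

\subsection{Outline}

Section~\ref{sec:def} defines the correlators and the spectral curve.
Section~\ref{sec:vertex} carries out step 1. Section~\ref{sec:res} proves the
residue identity and locates the poles. The quadratic loop equation is derived
in Section~\ref{sec:loop} and the recursion in Section~\ref{sec:TR}. Three
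routine lemmas are proved in the Appendix.

\section{Weighted Hurwitz numbers and the spectral curve}\label{sec:def}

Throughout, $\gamma\neq0$ and the following coefficients are complex numbers:
\[
G(y)=\prod_{i=1}^M(1+c_iy),\qquad S(z)=\sum_{k=1}^Lks_kz^k,\qquad
c_1\cdots c_M\,s_L\neq0 .
\]
We keep the standing assumption $LM>1$ of \cite{ACEH}. (Otherwise $\phi=1$, the
coverings have at most two branch points, and both sides of the recursion
vanish.)

\subsection{The $\tau$-function and the correlators}

Write symmetric functions in the variables $t_k=p_k/k$, and let $s_\lambda$ be
the Schur functions. Put
\begin{equation}\label{eq:tau}
\tau:=\sum_\lambda\gamma^{|\lambda|}r_\lambda\,
s_\lambda(\bt)\,s_\lambda(\beta^{-1}\bs),\qquad
r_\lambda:=\prod_{(i,j)\in\lambda}G(\beta(j-i)),\qquad F:=\log\tau .
\end{equation}
Here all the $s_k$ are independent variables. They receive their numerical
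values after any derivatives have been taken.

By \cite{GH}, the coefficient of
$\gamma^{|\mu|}\beta^{d-\ell(\nu)}p_\mu(\bt)p_\nu(\bs)$ in $F$ is the connected
weighted Hurwitz number $\tilde H^d_G(\mu,\nu)$. It counts connected coverings
with profiles $\mu,\nu$ over $0,\infty$ and arbitrary profiles over $M$ further
points, whose colengths $d_1,\dots,d_M$ add up to $d$. Each covering has weight
$\prod_ic_i^{d_i}/|\mathrm{Aut}|$. The Riemann--Hurwitz formula gives
$d-\ell(\nu)=2g-2+\ell(\mu)$, so
\begin{equation}\label{eq:genus}
F=\sum_{g\geq0,\ n\geq1}\beta^{2g-2+n}F_{g,n},
\end{equation}
with $F_{g,n}$ homogeneous of degree $n$ in $\bt$. The coefficient of each
monomial in $\bt$ is a polynomial in $\bs$ and $\bc=(c_1,\dots,c_M)$.

\begin{definition}
With $\nabla(x):=\sum_{k\geq1}x^{k-1}\partial/\partial t_k$ and $x_i=X(z_i)$,
let
\begin{align*}
\tilde W_{g,n}(x_1,\dots,x_n)&:=\nabla(x_1)\cdots\nabla(x_n)F_{g,n},\\
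\tom_{g,n}(z_1,\dots,z_n)&:=\Big(\tilde W_{g,n}(x_1,\dots,x_n)
+\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2}\Big)dx_1\cdots dx_n .
\end{align*}
\end{definition}

For the moment these are formal expansions at $z_i=0$. They are symmetric. They
do not depend on $\gamma$, which only rescales $x$, so we set $\gamma=1$.

Series in $\beta$ and $\bt$ are treated term by term. A \emph{coefficient} is
that of a monomial in $\beta$ and $\bt$. A series of one-forms in $z$ is called
rational, exact, or holomorphic at a point if all its coefficients are.
\emph{Exact} means the differential of a rational function.

\subsection{The spectral curve}

It is convenient to use the Laurent polynomial
\begin{equation}\label{eq:u}
u(z):=\frac1{X(z)}=\frac{G(S(z))}{z},\qquad du=-\frac{\phi(z)}{z^2}\,dz,\qquad
\dlog X=-\frac{du}{u}.
\end{equation}
The polynomial $\phi$ has degree $LM$, and $\phi(0)=1$. Its set of zeros $\cL$
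is the set of critical points of $u$ in $\C^*$.

At a simple zero $a$ of $\phi$ there is a local coordinate $\zeta$ with
$u=u(a)+\zeta^2$. The local involution $\sigma_a$ is $\zeta\mapsto-\zeta$. We
write $O(du)$ and $O(du^2)$ for $du$ and $(du)^2$ times a function holomorphic
at $a$.

\begin{definition}
A meromorphic one-form $\alpha$ satisfies the \emph{linear loop equation} at $a$
if $\alpha+\sigma_a^*\alpha=O(du)$.
\end{definition}

Since $\alpha+\sigma_a^*\alpha$ is twice the sum of the terms
$\zeta^{2j+1}d\zeta$ of $\alpha$, the condition says that no term
$\zeta^{-2k-1}d\zeta$ with $k\geq0$ occurs. In particular it holds if $\alpha$
is holomorphic at $a$.

\begin{lemma}\label{lem:local}
Let $b\in\C^*$, and let $\alpha$ be a meromorphic one-form with
$\Res_{z=b}u^k\alpha=0$ for all $k\geq0$. If $b\notin\cL$, then $\alpha$ is
holomorphic at $b$. If $b$ is a simple zero of $\phi$, then $\alpha$ satisfies
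the linear loop equation at $b$.
\end{lemma}

\begin{proof}
The hypothesis remains true with $u-u(b)$ in place of $u$. This function is a
local coordinate in the first case, and equals $\zeta^2$ in the second.
\end{proof}

\begin{definition}
The pair $(G,S)$ is \emph{generic} if the zeros of $\phi$ are simple and $u$
vanishes at none of them.
\end{definition}

In the generic case $\dlog X$ has a simple zero at each $a\in\cL$. Moreover
$S'(a)\neq0$, because $aS'(a)G'(S(a))=G(S(a))\neq0$.

\section{Vertex operators and the two sets of flow variables}\label{sec:vertex}

\subsection{The exchange relation}

Let $\varsigma(\epsilon):=e^{\epsilon/2}-e^{-\epsilon/2}$, and define
\begin{equation}\label{eq:E}
\cE_\bt(x,\epsilon):=\frac1{\varsigma(\epsilon)}\bigg[
\exp\Big(\sum_{k\geq1}\varsigma(k\epsilon)\,t_kx^{-k}\Big)
\exp\Big(\sum_{k\geq1}\frac{\varsigma(k\epsilon)}{k}\,x^k
\frac{\partial}{\partial t_k}\Big)-1\bigg].
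\end{equation}
For a border strip $\mu/\lambda$, let $\kappa$ be the mean of the contents $j-i$
of its boxes $(i,j)$, and let $\mathrm{ht}$ be its number of rows minus one. We
use the following classical form of the boson--fermion correspondence. For
$k\geq1$,
\begin{equation}\label{eq:MN}
[x^{-k}]\,\cE_\bt\,s_\lambda=\sum_\mu(-1)^{\mathrm{ht}}e^{\epsilon\kappa}s_\mu,
\qquad
[x^{k}]\,\cE_\bt\,s_\mu=\sum_\lambda(-1)^{\mathrm{ht}}e^{\epsilon\kappa}s_\lambda,
\end{equation}
where both sums are over border strips $\mu/\lambda$ with $k$ boxes. At
$\epsilon=0$ this is the Murnaghan--Nakayama rule.

In the literature (\cite[Lectures 5 and 6]{KR}; see \cite[Section 2]{BDKS1} for
this normalization) the rule is written as
$[x^k]\cE_\bt=\sum_{j\in\mathbf Z+1/2}e^{\epsilon(j-k/2)}E_{j-k,j}$ for
$k\neq0$. The matrix unit $E_{j-k,j}$ moves a particle from $j$ to $j-k$ in the
configuration $\{\mu_i-i+\frac12\}$. For $k>0$ this removes a border strip of
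mean content $j-k/2$.

\begin{definition}
For $k\geq1$ put
\[
G_k(y):=\prod_{j=1}^kG\Big(y+\beta\big(j-\tfrac{k+1}2\big)\Big),\qquad
G_{-k}(y):=\frac1{G_k(y)},
\]
the latter expanded in powers of $\beta$. Let
\[
U(x,v):=\frac\beta\tau\,\cE_\bt(x,\beta v)\,\tau,\qquad
V(z,v):=\frac\beta\tau\,\cE_{\bs/\beta}(1/z,\beta v)\,\tau .
\]
\end{definition}

Expanding \eqref{eq:E} gives $U=U_0+vU_1+O(v^2)$. The first two terms are the
current and half of its normally ordered square:
\begin{equation}\label{eq:U01}
U_0(x)=\beta\sum_{k\geq1}kt_kx^{-k}+\beta x\nabla(x)F,\qquad
2U_1(x)=U_0(x)^2+\beta^2x^2\nabla(x)^2F .
\end{equation}

\begin{lemma}\label{lem:exchange}
For every integer $k\neq0$, we have $[x^k]\,U=G_k(\partial_v)\,[z^k]\,V$.
\end{lemma}

\begin{proof}
Let $k\geq1$ and $w:=(-1)^{\mathrm{ht}}e^{\beta v\kappa}$. By \eqref{eq:MN},
\[
[x^k]\,\tau U=\beta\sum_{\mu/\lambda}w\,r_\mu\,
s_\lambda(\bt)s_\mu(\beta^{-1}\bs),\qquad
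[z^k]\,\tau V=\beta\sum_{\mu/\lambda}w\,r_\lambda\,
s_\lambda(\bt)s_\mu(\beta^{-1}\bs),
\]
summed over border strips with $k$ boxes. The contents of such a strip are $k$
consecutive integers with mean $\kappa$. Hence
$r_\mu=G_k(\beta\kappa)r_\lambda$, and $G_k(\beta\kappa)$ is also the factor by
which $G_k(\partial_v)$ multiplies $w$. For $-k$, interchange $\lambda$ and
$\mu$ in the summands and use $r_\lambda=G_{-k}(\beta\kappa)r_\mu$. The power
series $G_{-k}(\partial_v)$ may be applied because each coefficient of these
sums is a polynomial in $v$.
\end{proof}

\subsection{Two $\beta$-expansions}

The next two lemmas follow from Taylor's formula; see Appendix~\ref{app:exp}.

\begin{lemma}\label{lem:V}
Up to a term independent of $z$,
\[
V=\frac{e^{vS(z)}-1}{v}+e^{vS(z)}\sum_{r\geq0}h_r(z)\,v^r,
\]
where the $h_r$ are power series in $\beta$ and $\bt$ whose coefficients are
Laurent polynomials in $z$. A term containing $\beta^mz^l$ occurs in $h_r$ only
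if $r\leq2m-2$ and $l\leq Lr$. Only negative powers of $z$ occur in $h_0$.
\end{lemma}

\begin{lemma}\label{lem:G}
For all $k\neq0$,
\[
G_k(y)=G(y)^k\big(1+k\,p(k,y)\big),
\]
where $p$ is a power series in $\beta^2$ with no constant term. Its coefficients
are polynomial in $k$ and rational in $y$. They have poles only at the zeros of
$G$ and are $O(y^{-2})$ at infinity. The form $p(0,y)\,dy$ is exact.
\end{lemma}

\section{The residue identity and the poles of the correlators}\label{sec:res}

\subsection{The residue identity}

The following proposition is the heart of the proof. It makes no assumption on
the zeros of $\phi$.

\begin{proposition}\label{prop:key}
For $i=0,1$, the form $U_i(x)\,dx/x$, with $x=X(z)$, is the expansion at $z=0$
of a rational form $\Omega_i$, and
\begin{equation}\label{eq:key}
\Res_{z=b}u^k\,\Omega_i=0\qquad\text{for all }b\in\C^*\text{ and }k\geq1 .
\end{equation}
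\end{proposition}

\begin{proof}
Put $f(y):=y^i$ and $\chi:=\frac{1}{i+1}S^{i+1}\,\dlog X$, where $S=S(z)$.

\medskip\noindent\emph{The Laurent coefficients as residues.}
For any power series $P$,
\[
P(\partial_v)\,\frac{e^{vy}-1}v\Big|_{v=0}=\int_0^yP,\qquad
P(\partial_v)\,v^re^{vy}\big|_{v=0}=P^{(r)}(y).
\]
Apply $f(\partial_v)$ to Lemma~\ref{lem:exchange}, set $v=0$, and use
Lemma~\ref{lem:V}. For $k\neq0$ this gives
\[
[x^k]\,U_i=\Res_{z=0}\,z^{-k}\Big(\int_0^SfG_k
+\sum_rh_r\,(fG_k)^{(r)}(S)\Big)\frac{dz}z .
\]
Integration by parts turns the first term into the residue of
$k^{-1}z^{-k}f(S)G_k(S)\,dS$. It also shows that
$k^{-1}z^{-k}f(S)G(S)^kdS=k^{-1}X^{-k}f(S)\,dS$ has the same residue as
$X^{-k}\chi$. Therefore
\begin{equation}\label{eq:moment}
[x^k]\,U_i=\Res_{z=0}\big(X^{-k}\chi+\eta_k\big),
\end{equation}
where
\begin{equation}\label{eq:eta}
\eta_k:=z^{-k}\Big(f(S)\,\frac{G_k(S)-G(S)^k}{k}\,dS
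+\sum_rh_r\,(fG_k)^{(r)}(S)\,\frac{dz}z\Big).
\end{equation}

\medskip\noindent\emph{Construction of $\Omega_i$.}
By Lemma~\ref{lem:G},
\begin{equation}\label{eq:alpha}
X^k\eta_k=f(S)\,p(k,S)\,dS+\sum_rh_r
\Big[\Big(\partial_y+k\frac{G'}G\Big)^{r}\big(f\,(1+kp)\big)\Big]_{y=S}
\frac{dz}z=:\sum_{j\geq0}k^j\alpha_j .
\end{equation}
At order $\beta^m$ only terms with $r\leq2m-2$ contribute. The right-hand side
is then a polynomial in $k$, of degree at most some $d_m$ that does not depend
on the monomial in $\bt$. The $\alpha_j$ are rational forms independent of $k$.

Define $\cD\alpha:=d\big(\alpha/\dlog X\big)$. Integration by parts gives, at
every point $b$,
\[
\Res_{z=b}X^{-k}\,\cD\alpha=k\Res_{z=b}X^{-k}\alpha .
\]
Now set
\begin{equation}\label{eq:Omega}
\Omega_i:=\chi+\sum_{j\geq0}\cD^j\alpha_j+C_i\,\dlog X,
\end{equation}
where $C_i$ is independent of $z$ and is chosen so that
$\Res_{z=0}\Omega_i=[x^0]U_i$. For $k\neq0$ the form $X^{-k}\dlog X$ is exact,
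so
\begin{equation}\label{eq:identity}
\Res_{z=b}X^{-k}\,\Omega_i=\Res_{z=b}\big(X^{-k}\chi+\eta_k\big)
\qquad\text{for all }b\text{ and all }k\neq0 .
\end{equation}

\medskip\noindent\emph{Evaluation at $b=0$ and at $b\neq0$.}
At $b=0$, eqs.~\eqref{eq:identity} and \eqref{eq:moment} and the choice of $C_i$
show that $\Omega_i$ and $U_i(x)\,dx/x$ have the same Laurent expansion in $x$.

For $k\geq1$, both $G_k$ and $G^k$ are polynomials. By \eqref{eq:eta}, every
coefficient of $\eta_k$ is therefore a Laurent polynomial in $z$ times $dz$. The
same holds for $X^{-k}\chi=-\frac1{i+1}S^{i+1}u^{k-1}du$. Hence the right-hand
side of \eqref{eq:identity} vanishes for $b\in\C^*$, which is \eqref{eq:key}.
\end{proof}

\subsection{Poles of the $\tom_{g,n}$}

It remains to treat the exponent $k=0$ and the point $z=\infty$. This is needed
only for $\Omega_0$.

\begin{lemma}\label{lem:exact}
The form $\Omega_0-S\,\dlog X$ is exact and is holomorphic at $z=\infty$. It
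equals $h_0\,dz/z+O(\beta^2)$, and $h_0=O(\beta)$.
\end{lemma}

\begin{proof}
Take $f=1$ in \eqref{eq:alpha}. Then $\alpha_0=p(0,S)\,dS+h_0\,dz/z$ is exact by
Lemmas~\ref{lem:V} and~\ref{lem:G}, and $\cD^j\alpha_j$ is exact for $j\geq1$.
Since $[x^0]U_0=0$ and $S(0)=0$, it follows that $C_0=0$.

At $z=\infty$ the form $p(k,S)\,dS$ is holomorphic, the square bracket in
\eqref{eq:alpha} is $O(S^{-r})$, and $h_r=O(z^{Lr})$. So each $\alpha_j$ has at
most a simple pole there. As $LM>1$, the form $\dlog X$ has exactly a simple
pole there, and so $\cD^j\alpha_j$ is holomorphic for $j\geq1$. The form
$\alpha_0$ is holomorphic too, because it has no residue.

Finally, $h_0=O(\beta)$, while $p$ and the $h_r$ with $r\geq1$ are $O(\beta^2)$.
\end{proof}

\begin{proposition}\label{prop:poles}
Let $(G,S)$ be generic. Then
\begin{equation}\label{eq:unstable}
\tom_{0,1}=S\,\dlog X=Y\,dX,\qquad
\tom_{0,2}=B(z_1,z_2):=\frac{dz_1\,dz_2}{(z_1-z_2)^2}.
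\end{equation}
For $2g-2+n>0$, the form $\tom_{g,n}$ is a finite sum of products of rational
one-forms in $z_1,\dots,z_n$. Each factor has poles only in $\cL$ and satisfies
the linear loop equation at every point of $\cL$.
\end{proposition}

\begin{proof}
By \eqref{eq:genus} and \eqref{eq:U01},
\begin{equation}\label{eq:generating}
\nabla(x_2)\cdots\nabla(x_n)\,U_0(x)\Big|_{\bt=0}\,\frac{dx}x\,dx_2\cdots dx_n
=\sum_{g\geq0}\beta^{2g-1+n}\,\tom_{g,n}(z,z_2,\dots,z_n),
\end{equation}
where $(x-x_2)^{-2}$ is expanded in powers of $x_2$. Thus every Taylor
coefficient $\alpha(z)$ of $\tom_{g,n}$ with respect to $x_2,\dots,x_n$ is a
multiple of a coefficient of $\Omega_0$, of order $m=2g-1+n$ in $\beta$.

For $m=0$, Lemma~\ref{lem:exact} gives $\tom_{0,1}$. For $m=1$ it shows that
$\alpha$ has no pole except $z=0$. The same is true of the corresponding Taylor
coefficient of $B$. The principal parts at $z=0$ agree, since both $\tom_{0,2}$
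and $B$ differ from $dx\,dx_2/(x-x_2)^2$ by a power series. Hence
$\tom_{0,2}=B$.

Let $m\geq2$. Then $\alpha$ is holomorphic at $0$ by definition, and at $\infty$
by Lemma~\ref{lem:exact}. For $b\in\C^*$ we have $\Res_{z=b}u^k\alpha=0$, by
\eqref{eq:key} if $k\geq1$ and by exactness if $k=0$. By Lemma~\ref{lem:local},
$\alpha$ has poles only in $\cL$ and satisfies the linear loop equation there.

The $\alpha_j$ are holomorphic on $\cL$, where $G(S)\neq0$, and $\cD$ raises the
order of a pole on $\cL$ by at most two. So the poles of $\alpha$ have order at
most $2d_m$. The rational forms with all these properties make up a
finite-dimensional subspace $\cV$ of $\C[[x]]\,dx$. Choose a projection $\pi$
onto $\cV$ that depends on finitely many Taylor coefficients. Applied in the
first variable, $\pi$ fixes $\tom_{g,n}$. By symmetry it does so in each
variable. Applying it in all the variables gives $\tom_{g,n}\in\cV^{\otimes n}$.
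\end{proof}

\section{The quadratic loop equation}\label{sec:loop}

For $2g-2+n>0$ and $I=\{2,\dots,n\}$, define
\begin{equation}\label{eq:W}
\cW_{g,n}(z,z';z_I):=\tom_{g-1,n+1}(z,z',z_I)
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
\tom_{g_1,1+|I_1|}(z,z_{I_1})\,\tom_{g_2,1+|I_2|}(z',z_{I_2}).
\end{equation}
The first term is absent if $g=0$. The prime omits the two terms that contain
$\tom_{0,1}$. Let $R(z,z')$ be the same expression with these two terms
restored. It is symmetric in $z$ and $z'$.

\begin{proposition}\label{prop:quadratic}
Let $(G,S)$ be generic, let $a\in\cL$, and fix $z_2,\dots,z_n\notin\cL$. Then
$R(z,\sigma_a(z))=O(du^2)$ at $z=a$.
\end{proposition}

\begin{proof}
Write $\bar z=\sigma_a(z)$. Let $R^\circ:=R$, except that for $(g,n)=(1,1)$ we
subtract the double pole
\[
\frac{dx\,dx'}{(x-x')^2}=\frac{du\,du'}{(u-u')^2}
\]
from the term $\tom_{0,2}(z,z')$. By \eqref{eq:U01}, \eqref{eq:generating} and
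the Leibniz rule,
\[
\frac{R^\circ(z,z)}{\dlog X}=[\beta^{2g-1+n}]\,
\nabla(x_2)\cdots\nabla(x_n)\,2U_1(x)\Big|_{\bt=0}\,
\frac{dx}x\,dx_2\cdots dx_n .
\]
For $k\geq1$, the residue of $u^kR^\circ(z,z)/\dlog X$ at $z=a$ is rational in
$z_2,\dots,z_n$. Its Taylor series at the origin vanishes by \eqref{eq:key}, so
it is zero. Apply Lemma~\ref{lem:local} to $uR^\circ(z,z)/\dlog X$. Since
$u(a)\neq0$, we obtain
\[
R^\circ(z,z)+R^\circ(\bar z,\bar z)=O(du^2).
\]
It is therefore enough to show that
\begin{equation}\label{eq:four}
R^\circ(z,z)+R^\circ(\bar z,\bar z)+R(z,\bar z)+R(\bar z,z)=O(du^2).
\end{equation}

By Proposition~\ref{prop:poles}, apart from the term $B(z,z')$ in the case
$(g,n)=(1,1)$, the form $R$ is a finite sum of products $\alpha(z)\alpha'(z')$
whose factors satisfy the linear loop equation at $a$. Each product contributes
$(\alpha+\sigma_a^*\alpha)(\alpha'+\sigma_a^*\alpha')=O(du^2)$ to
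\eqref{eq:four}.

For the exceptional term, use the coordinate $\zeta$. With $q$ holomorphic,
\[
B=\Big(\frac1{(\zeta-\zeta')^2}+q(\zeta,\zeta')\Big)d\zeta\,d\zeta',\qquad
B-\frac{du\,du'}{(u-u')^2}
=\Big(\frac1{(\zeta+\zeta')^2}+q(\zeta,\zeta')\Big)d\zeta\,d\zeta' .
\]
The singular parts contribute
$(\frac14+\frac14-\frac14-\frac14)\,\zeta^{-2}d\zeta^2=0$. The function $q$
contributes
\[
\big(q(\zeta,\zeta)+q(-\zeta,-\zeta)-q(\zeta,-\zeta)-q(-\zeta,\zeta)\big)d\zeta^2
=O(\zeta^2)\,d\zeta^2=O(du^2).\qedhere
\]
\end{proof}

\section{Topological recursion}\label{sec:TR}

\subsection{Statement and proof}

For a simple zero $a$ of $\phi$, define the kernel
\begin{equation}\label{eq:K}
K_a(z_1,z):=\frac12\Big(\frac{dz_1}{z_1-z}-\frac{dz_1}{z_1-\sigma_a(z)}\Big)
\frac1{\big(S(z)-S(\sigma_a(z))\big)\,\dlog X(z)} .
\end{equation}
In the notation of \cite{ACEH} this is $-\mathcal K(z_1;z,\sigma_a(z))$.

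\begin{theorem}\label{thm:main}
Suppose that the zeros of $\phi$ are simple. Then $\tom_{0,1}$ and $\tom_{0,2}$
are given by \eqref{eq:unstable}. For $2g-2+n>0$, the form $\tom_{g,n}$ is
rational, has poles only at $z_i\in\cL$, and satisfies
\begin{equation}\label{eq:TR}
\tom_{g,n}(z_1,\dots,z_n)=\sum_{a\in\cL}\Res_{z=a}K_a(z_1,z)\,
\cW_{g,n}(z,\sigma_a(z);z_2,\dots,z_n).
\end{equation}
\end{theorem}

To pass from generic pairs to all pairs we use the following lemma, proved in
Appendix~\ref{app:cont}. It is an elementary case of the continuity of the
recursion in families, which is studied in general in \cite{BBCKS}.

\begin{lemma}\label{lem:cont}
Fix $S$, and let $\bc$ range over the open subset of $(\C^*)^M$ on which $\phi$
has simple zeros. Let $\omega_{g,n}$, for $2g-2+n>0$, be the forms that the
recursion \eqref{eq:TR} generates from $\omega_{0,2}=B$. They are rational, with
poles only at $z_i\in\cL$. They are holomorphic in $(\bc,z_1,\dots,z_n)$
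wherever no $\phi(z_i)$ vanishes.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $(G,S)$ is generic, so that only \eqref{eq:TR} remains to be
proved. Fix $z_2,\dots,z_n\notin\cL$. Write $\omega(z):=\tom_{g,n}(z,z_I)$ and,
near $a\in\cL$, $\bar z:=\sigma_a(z)$. Since $\omega$ is the sum of its
principal parts on $\cL$,
\begin{equation}\label{eq:cauchy}
\omega(z_1)=\sum_{a\in\cL}\Res_{z=a}\frac{dz_1}{z_1-z}\,\omega(z)
=\sum_{a\in\cL}\Res_{z=a}\frac12\Big(\frac{dz_1}{z_1-z}
-\frac{dz_1}{z_1-\bar z}\Big)\omega(z).
\end{equation}
The second equality follows from the change of variable $z\mapsto\bar z$ and the
linear loop equation $\omega(\bar z)=-\omega(z)+O(du)$. The same equation,
together with $\tom_{0,1}=O(du)$ and Proposition~\ref{prop:quadratic}, gives
\begin{align*}
\cW_{g,n}(z,\bar z;z_I)
&=-\tom_{0,1}(z)\,\omega(\bar z)-\omega(z)\,\tom_{0,1}(\bar z)+O(du^2)\\
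&=\big(S(z)-S(\bar z)\big)\,\dlog X\;\omega(z)+O(du^2).
\end{align*}
The form $(S(z)-S(\bar z))\,\dlog X$ has a zero of order exactly two at $a$.
Dividing $\cW_{g,n}$ by it therefore gives $\omega(z)$ up to a holomorphic form.
Substitution in \eqref{eq:cauchy} yields \eqref{eq:TR}.

Now assume only that the zeros of $\phi$ are simple. There are parameters
arbitrarily close to $\bc$ for which the points $-1/c_i$ are distinct and are
not critical values of $S$. For these, $G(S(z))$ has simple zeros, so $u$ and
$du$ have no common zero and the pair is generic. Hence
$\tom_{g,n}=\omega_{g,n}$ at these parameters.

Compare Taylor coefficients at $x_1=\dots=x_n=0$. Those of $\tom_{g,n}$ are
polynomials in $\bc$. Those of $\omega_{g,n}$ are continuous in $\bc$, by
Lemma~\ref{lem:cont} and $\phi(0)=1$. The equality therefore passes to the
limit, as does \eqref{eq:unstable}.
\end{proof}

\subsection{An example and further comments}

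The cancellation of poles that Proposition~\ref{prop:key} guarantees can be seen
in genus one. Let $\psi:=\log G$ and $\theta:=z\,d/dz$. At $\bt=0$ and order
$\beta^2$, the nonzero ingredients of \eqref{eq:alpha} are
\[
h_1=-\frac{\beta^2}{24},\qquad h_2=\frac{\beta^2}{24}\,\theta^2S,\qquad
p=\frac{\beta^2}{24}\,(k^2-1)\,\psi'' .
\]
With the derivatives of $\psi$ evaluated at $S(z)$, eq.~\eqref{eq:Omega} becomes
\[
24\,\tom_{1,1}=-\psi''\,dS
+\cD\Big(\big(\psi''\,\theta^2S-\psi'\big)\frac{dz}z\Big)
+\cD^2\Big(\big(\psi''\,\theta S+\psi'^2\,\theta^2S\big)\frac{dz}z\Big).
\]
For $G=1+y$ and $S=z^2$, the three terms are the differentials of
\[
-\frac1{1+z^2},\qquad-\frac{1+5z^2}{1-z^4},\qquad
\frac{4z^2(1+z^4)}{(1-z^2)^3(1+z^2)} .
\]
Each has poles at the zeros of $G(S(z))=1+z^2$, but their sum is
$2(3z^2-1)/(1-z^2)^3$. Thus $\tom_{1,1}=z^3\,dz/(1-z^2)^4$, the familiar result
for the Gaussian matrix model. Eq.~\eqref{eq:TR} gives the same form.

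The argument has been written for the polynomial weights of \cite{ACEH}. It does
not reprove the results of \cite{BDKS2,ABDKS2} on other weights or on
ramification of higher order.

\appendix
\section{Appendix: Proofs}

\subsection{Section~\ref{sec:vertex}}\label{app:exp}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
The second exponential in $\cE_{\bs/\beta}(1/z,\beta v)$ shifts each $s_k$ by
$\delta_k:=\beta\,\varsigma(k\beta v)\,z^{-k}/k$. Hence
\[
V=\frac{e^{vS(z)+A}}v-\frac\beta{\varsigma(\beta v)},
\]
where
\[
A:=\log\frac{\beta v}{\varsigma(\beta v)}
+\sum_{k=1}^L\Big(\frac{\varsigma(k\beta v)}\beta-kv\Big)s_kz^k
+\big(F(\bt,\bs+\delta)-F(\bt,\bs)\big).
\]
This gives the stated formula, with $\sum_rh_rv^r=(e^A-1)/v$. Every coefficient
of $A$ is a polynomial in $v$ and $z^{\pm1}$, because the coefficient of each
monomial in $\bt$ in $F$ is a polynomial in $\bs$.

Consider a term of $A$ containing $\beta^mv^jz^l$.
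\begin{itemize}
\item In the first summand, $j=m\geq2$ and $l=0$.
\item In the second, $j=m+1\geq3$ and $l\leq L$.
\item In the third, $1\leq j\leq m$ and $l<0$. Indeed, $\beta F$ has no negative
powers of $\beta$ by \eqref{eq:genus}, and $\delta_k$ is $\beta z^{-k}$ times a
series in $\beta v$ with no constant term.
\end{itemize}
In all three cases
\[
1\leq j<2m,\qquad l\leq L(j-1).
\]
These inequalities are preserved when terms are multiplied, so they hold in
$e^A-1$. Putting $j=r+1$ gives the bounds on $h_r$. Finally $h_0=[v^1]A$, to
which only the third summand contributes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
For $k\geq1$ we have
$\sum_{j=1}^ke^{\epsilon(j-(k+1)/2)}=\varsigma(k\epsilon)/\varsigma(\epsilon)$.
Taylor's formula gives
\[
\log G_k(y)=\frac{\varsigma(k\beta\partial_y)}{\varsigma(\beta\partial_y)}
\log G(y).
\]
Both sides are odd in $k$, so this holds for all $k\neq0$. Now
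$\varsigma(k\epsilon)/\varsigma(\epsilon)=k+k\sum_{m\geq1}b_m(k)\epsilon^{2m}$
for certain polynomials $b_m$. Therefore
\[
1+k\,p(k,y)=\exp\Big(k\sum_{m\geq1}b_m(k)\,\beta^{2m}(\log G)^{(2m)}(y)\Big).
\]
For $m\geq1$, the function $(\log G)^{(2m)}$ is the derivative of a rational
function, has poles only at the zeros of $G$, and is $O(y^{-2})$. Since
$p(0,y)=\sum_{m\geq1}b_m(0)\beta^{2m}(\log G)^{(2m)}(y)$, all the claims follow.
\end{proof}

\subsection{Section~\ref{sec:TR}}\label{app:cont}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Write $\bar z=\sigma_a(z)$. From $u(z)=u(\bar z)$ we get
$G(S(z))-G(S(\bar z))=(z-\bar z)\,u(z)$. In terms of the polynomial
$\Delta(y,y'):=(G(y)-G(y'))/(y-y')$, the kernel is therefore
\begin{equation}\label{eq:K2}
K_a(z_1,z)=-\frac{\Delta(S(z),S(\bar z))\,dz_1}
{2\,(z_1-z)(z_1-\bar z)\,du(z)},
\end{equation}
whether or not $u(a)=0$.

We argue by induction on $2g-2+n$. Expanding the integrand of \eqref{eq:TR} at
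$z=a$ shows that $\omega_{g,n}$ is rational, with poles only at $z_i\in\cL$.

Now fix a point $(\bc,z_1,\dots,z_n)$ at which no $\phi(z_i)$ vanishes, and draw
a small closed disc about each zero of $\phi$. At all nearby points the
following hold.
\begin{itemize}
\item The disc contains exactly one zero $a$ of $\phi$, in its interior.
\item The involution $\sigma_a$ is defined on the disc and depends
holomorphically on $\bc$. This is the implicit function theorem for the equation
$(u(z)-u(\bar z))/(z-\bar z)=0$, and it uses only $u''(a)\neq0$.
\item Neither the disc nor its image under $\sigma_a$ contains any $z_i$ or any
other zero of $\phi$.
\end{itemize}
By \eqref{eq:K2} and the induction hypothesis, $a$ is the only pole of the
integrand in the disc. The residue is thus an integral over the fixed boundary
circle, on which the integrand is holomorphic in $(\bc,z_1,\dots,z_n)$.
\end{proof}

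\begin{thebibliography}{99}

\bibitem{ABDKS1} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and
S.~Shadrin, ``A universal formula for the $x-y$ swap in topological recursion'',
arXiv:2212.00320.

\bibitem{ABDKS2} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and
S.~Shadrin, ``Symplectic duality via log topological recursion'',
arXiv:2405.10720.

\bibitem{ACEH} A.~Alexandrov, G.~Chapuy, B.~Eynard and J.~Harnad, ``Weighted
Hurwitz numbers and topological recursion'', \emph{Commun. Math. Phys.}
\textbf{375} (2020), 237--305; arXiv:1806.09738.

\bibitem{BBCKS} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, R.~Kramer and
S.~Shadrin, ``Taking limits in topological recursion'', arXiv:2309.01654.

\bibitem{BEMS} G.~Borot, B.~Eynard, M.~Mulase and B.~Safnuk, ``A matrix model
for simple Hurwitz numbers, and topological recursion'', \emph{J. Geom. Phys.}
\textbf{61} (2011), 522--540.

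\bibitem{BEO} G.~Borot, B.~Eynard and N.~Orantin, ``Abstract loop equations,
topological recursion and new applications'', \emph{Commun. Number Theory Phys.}
\textbf{9} (2015), 51--187.

\bibitem{BS} G.~Borot and S.~Shadrin, ``Blobbed topological recursion:
properties and applications'', \emph{Math. Proc. Cambridge Philos. Soc.}
\textbf{162} (2017), 39--87.

\bibitem{BM} V.~Bouchard and M.~Mari\~no, ``Hurwitz numbers, matrix models and
enumerative geometry'', arXiv:0709.1458.

\bibitem{BDKS1} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin,
``Explicit closed algebraic formulas for Orlov--Scherbin $n$-point functions'',
arXiv:2008.13123.

\bibitem{BDKS2} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin,
``Topological recursion for Kadomtsev--Petviashvili tau functions of
hypergeometric type'', arXiv:2012.14723.

\bibitem{BDKS3} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin,
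``Symplectic duality for topological recursion'', arXiv:2206.14792.

\bibitem{CDO} N.~K.~Chidambaram, M.~Do{\l}\c{e}ga and K.~Osuga, ``$b$-Hurwitz
numbers from Whittaker vectors for $\mathcal W$-algebras'', arXiv:2401.12814.

\bibitem{EMS} B.~Eynard, M.~Mulase and B.~Safnuk, ``The Laplace transform of the
cut-and-join equation and the Bouchard--Mari\~no conjecture on Hurwitz
numbers'', \emph{Publ. RIMS} \textbf{47} (2011), 629--670.

\bibitem{EO} B.~Eynard and N.~Orantin, ``Invariants of algebraic curves and
topological expansion'', \emph{Commun. Number Theory Phys.} \textbf{1} (2007),
347--452.

\bibitem{GH} M.~Guay-Paquet and J.~Harnad, ``Generating functions for weighted
Hurwitz numbers'', \emph{J. Math. Phys.} \textbf{58} (2017), 083503;
arXiv:1408.6766.

\bibitem{KR} V.~G.~Kac and A.~K.~Raina, \emph{Bombay Lectures on Highest Weight
Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

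\bibitem{Ok} A.~Okounkov, ``Toda equations for Hurwitz numbers'', \emph{Math.
Res. Lett.} \textbf{7} (2000), 447--453.

\bibitem{OS} A.~Yu.~Orlov and D.~M.~Scherbin, ``Hypergeometric solutions of
soliton equations'', \emph{Theoret. Math. Phys.} \textbf{128} (2001), 906--926.

\end{thebibliography}

\end{document}
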